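\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rek}[theorem]{Remark}

\title{Random laminations and Kolmogorov's estimate: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the estimates of Curien and Peres for the critical multitype branching process attached to the random recursive lamination of the disk. The upper bound on the survival probability, which was the difficult part, follows from a maximum principle, and the lower bound from a martingale. The constants are explicit, and a further short argument gives the exact asymptotics.
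\end{abstract}

\section{Introduction}

This note concerns a branching process that comes from the following construction of Curien and Le Gall \cite{CLG}. Chords with independent uniform endpoints are thrown into the unit disk one at a time, and a chord is kept when it crosses none of those kept earlier. Each kept chord cuts a fragment of the disk in two, so the fragments are indexed by the binary tree $\mathbb{T}_2=\bigcup_{n\geq0}\{0,1\}^n$. Give the vertex $u$ the label $\ell(u)$ equal to the number of arcs in which its fragment meets the circle. The labels then obey a simple rule: independently at each vertex, a label $m$ produces two children with labels
$$1+m_1\quad\mbox{and}\quad 1+m-m_1,\qquad\mbox{where $m_1$ is uniform on }\{0,1,\ldots,m\}.$$
We take this rule as the definition of the process, and write $\PP_a$ and $\EE_a$ when the root has label $a$. Let $G_n$ be the set of those $u\in\{0,1\}^n$ such that $u$ and all its ancestors have labels at least $4$.

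It was shown in \cite[Lemma 5.5]{CLG} that $G_n$ is almost surely empty for large $n$, as a step towards the maximality of the limiting lamination. Curien and Peres \cite[Theorem 1.1]{CP} made this quantitative. We reprove their theorem, with explicit bounds in place of their $c_1/n$ and $c_2/n$.

\begin{theorem}\label{main}
We have
\begin{equation}\label{mean}
\EE_4[\#G_n]\ \xrightarrow[n\to\infty]{}\ \frac{4}{e^2-1},
\end{equation}
and, for every $n\geq1$,
\begin{equation}\label{bounds}
\frac1{n+1}\ \leq\ \PP_4(G_n\neq\varnothing)\ \leq\ \frac{168}{n}.
\end{equation}
\end{theorem}

In \cite{CP}, the limit \eqref{mean} is derived from infinite dimensional Perron--Frobenius theory \cite{SVJ} and a monotonicity property of the conditioned laws. The lower bound is obtained by counting pairs of paths. The upper bound needs a large deviation estimate for the number of downward steps of a path, based on a bound from \cite{CLG}, and then a decomposition of the tree along a leftmost path. De Rapha\-{}elis\footnote{Lo\"ic de Raph\'elis; theorem numbers for \cite{dR} refer to the arXiv version.} \cite[Section 4]{dR} gave a second proof, which also shows that $n\PP_4(G_n\neq\varnothing)$ converges. It is an application of his general limit theorem for Galton--Watson trees with countably many types, whose proof goes through a reduction to two-type trees with edge lengths.

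Our upper bound uses only the decomposition at the first generation. We follow the single number
$$t_n=\sup_{a\geq4}\frac{\PP_a(G_n\neq\varnothing)}{a-2}$$
and check directly that $t_{n+3}\leq t_n-t_n^2/28$.

\begin{rek}
For a critical Galton--Watson process with one type and offspring variance $\sigma^2\in(0,\infty)$, Kolmogorov's estimate \cite{Kol} follows from the relation $p_{n+1}=p_n-(\sigma^2/2+o(1))p_n^2$ between survival probabilities. Taking a supremum over types lets us imitate this argument without knowing how the types are distributed in late generations.
\end{rek}

Several ingredients are borrowed. The function $\ell-2$, and the cancellation between the labels $1,2,3$, appear in \cite{CLG,CP} in a martingale along one ray; we sum over a whole generation instead. The distribution $g$ of Section \ref{sec:qsd} was found in \cite{CP}. The change of measure made there is the classical Doob transform, which also underlies \cite{SVJ,dR}. Everything we need about these objects is verified below, and the only theorem we quote is the convergence of a Markov chain to equilibrium.

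Theorem \ref{main} is proved in Section \ref{sec:critical}. Section \ref{sec:ext}, which is not needed for that proof, sharpens \eqref{bounds} to an asymptotic equivalent.

\section{The critical case}\label{sec:critical}

\subsection{A martingale}

Call $w(u)=\ell(u)-2$ the \emph{weight} of $u$. The two children of a vertex of weight $x$ have weights
$$y\quad\mbox{and}\quad x-y,\qquad\mbox{where $y$ is uniform on }\{-1,0,\ldots,x+1\}.$$
Thus weight is conserved, and the weight of either child is uniform on the same $x+3$ values. The set $G_n$ is what remains of generation $n$ once every vertex of weight $-1$, $0$ or $1$ has been killed, together with its descendants. Put
$$W_n=\sum_{u\in G_n}w(u),$$
and for $u\in G_n$ let $\xi_u$ be the total weight of the killed children of $u$. Then
$$W_{n+1}=W_n-\sum_{u\in G_n}\xi_u.$$
Given the labels up to generation $n$, the $\xi_u$ are independent and satisfy $|\xi_u|\leq2$. They are centered, because each child is equally likely to have weight $-1$ or $1$. Hence $(W_n)$ is a martingale and $\EE_4[W_n]=2$. Since $\#G_n\leq W_n/2$, we also get
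$$\EE_4[W_{n+1}^2]-\EE_4[W_n^2]\ \leq\ 4\,\EE_4[\#G_n]\ \leq\ 4,$$
and therefore
\begin{equation}\label{second}
\EE_4[W_n^2]\leq4(n+1).
\end{equation}

\subsection{The quasi-stationary distribution}\label{sec:qsd}

For $x,y\geq2$, the mean number of children of weight $y$ of a vertex of weight $x$ is $M(x,y)=\frac{2}{x+3}\mathbf{1}_{y\leq x+1}$. Since $2+3+\cdots+(x+1)=x(x+3)/2$, the matrix
$$Q(x,y)=\frac yx\,M(x,y)=\frac{2y}{x(x+3)}\mathbf{1}_{y\leq x+1},\qquad x,y\geq2,$$
is stochastic. It is irreducible and aperiodic, as $Q(x,x+1)$ and $Q(x,2)$ are positive for all $x\geq 2$. For $x\geq1$ set
$$g(x)=\frac{2^{x-1}(x-1)}{(x+1)!},\qquad\mbox{so that}\qquad \frac{2g(x)}{x+3}=g(x+1)-g(x+2).$$
Summing the last identity over $x\geq y-1$ and using $g(1)=0$, we find that $\sum_{x\geq2}g(x)M(x,y)=g(y)$ for all $y\geq2$. Next, summing
$$g(x)=\frac{2^{x-1}}{x!}-\frac{2^x}{(x+1)!}\qquad\mbox{and}\qquad xg(x)=\frac{2^{x-1}}{(x-1)!}-\frac{2^x}{x!}+\frac{2^x}{(x+1)!}$$
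over $x\geq1$ gives $\sum_xg(x)=1$ and $\sum_xxg(x)=\gamma$, where $\gamma=(e^2-1)/2$. It follows that $\mu(x)=xg(x)/\gamma$ is an invariant probability for $Q$.

An irreducible aperiodic Markov chain on a countable set that has an invariant probability converges to it in total variation from every starting point (see \cite[Theorem 1.8.3]{Nor}, and apply Scheff\'e's lemma). Thus, for every $x\geq2$,
\begin{equation}\label{ergodic}
\sum_{y\geq2}|Q^n(x,y)-\mu(y)|\ \xrightarrow[n\to\infty]{}\ 0.
\end{equation}

\subsection{Proof of Theorem \ref{main}}

\noindent\textsc{First moment.} The function $y\mapsto2/y$ is bounded, so \eqref{ergodic} gives
$$\EE_4[\#G_n]=\sum_{y\geq2}M^n(2,y)=\sum_{y\geq2}Q^n(2,y)\,\frac2y\ \xrightarrow[n\to\infty]{}\ \sum_{y\geq2}\mu(y)\,\frac2y=\frac2\gamma=\frac4{e^2-1}.$$

\medskip
\noindent\textsc{Lower bound.} By the Cauchy--Schwarz inequality and \eqref{second},
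$$\PP_4(G_n\neq\varnothing)\ \geq\ \frac{\EE_4[W_n]^2}{\EE_4[W_n^2]}\ \geq\ \frac1{n+1}.$$

\medskip
\noindent\textsc{Upper bound.} Let $p_n(x)=\PP_{x+2}(G_n\neq\varnothing)$ be the survival probability from a root of weight $x$. It vanishes for $x\in\{-1,0,1\}$. Given the weights of the two children of the root, their subtrees are independent. So, with $\phi(a,b)=a+b-ab$,
\begin{equation}\label{rec}
p_{n+1}(x)=\frac1{x+3}\sum_{y=-1}^{x+1}\phi\big(p_n(y),p_n(x-y)\big),\qquad x\geq2.
\end{equation}
Set $r_n(x)=p_n(x)/x$ for $x\geq2$, and $t_n=\sup_{x\geq2}r_n(x)\in(0,1/2]$. Using $\phi(a,b)\leq a+b$ in \eqref{rec} gives $p_{n+1}\leq Mp_n$, and hence
\begin{equation}\label{linear}
r_{n+1}\ \leq\ Qr_n\ \leq\ t_n.
\end{equation}
When $x\geq4$ both children may escape killing, and the term $-ab$ improves this bound.

\begin{lemma}\label{gain}
For all $n\geq0$ and $x\geq4$ we have $r_{n+1}(x)\leq t_n-t_n^2/7$.
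\end{lemma}

\begin{proof}
Write $t=t_n$. The term of index $y$ in \eqref{rec} is at most
$$ty\,\mathbf{1}_{y\geq2}+t(x-y)\,\mathbf{1}_{x-y\geq2},$$
and the average of these $x+3$ bounds is $tx$. For $2\leq y\leq x-2$ the bound equals $tx$, and we claim that it can be lowered by $t^2x$. Indeed, let $a=\min(1,ty)$ and $b=\min(1,t(x-y))$. Both are at least $2t$, so $ab\geq 2t\max(a,b)\geq t(a+b)$. As $\phi$ is nondecreasing in each variable on $[0,1]^2$,
$$\phi\big(p_n(y),p_n(x-y)\big)\ \leq\ \phi(a,b)\ \leq\ (1-t)(a+b)\ \leq\ tx-t^2x.$$
These indices make up a proportion $\frac{x-3}{x+3}\geq\frac17$ of all indices. Hence $p_{n+1}(x)\leq tx-t^2x/7$.
\end{proof}

Two steps of $Q$ carry this gain to every weight. Indeed,
\begin{align*}
\sum_{y\geq3}Q(x,y)&=1-\frac4{x(x+3)}\geq\frac35\qquad\mbox{for }x\geq2,\\
\sum_{y\geq4}Q(x,y)&=1-\frac{10}{x(x+3)}\geq\frac49\qquad\mbox{for }x\geq3,
\end{align*}
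so $\sum_{y\geq4}Q^2(x,y)\geq\frac4{15}>\frac14$ for all $x\geq2$. By \eqref{linear} we have $r_{n+3}\leq Q^2r_{n+1}$ and $r_{n+1}\leq t_n$. Lemma \ref{gain} therefore yields
$$t_{n+3}\leq t_n-\frac{t_n^2}{28},\qquad\mbox{whence}\qquad\frac1{t_{n+3}}\geq\frac1{t_n}+\frac1{28}.$$
The inequality $1/t_n\geq n/84$ is clear for $n=0,1,2$, so it holds for all $n$ by induction. In particular $\PP_4(G_n\neq\varnothing)=2r_n(2)\leq168/n$ for $n\geq1$. This completes the proof of Theorem \ref{main}.\qed

\section{Extensions}\label{sec:ext}

The same recursion gives the exact asymptotics from any initial label. The existence of the following limit is due to de Raph\'elis \cite{dR}. We use the classical method of averaging the recursion against the invariant measure; see \cite{JS} for finitely many types, and \cite{HHKW} for the passage from bounds of order $1/n$ to an equivalent.

\begin{theorem}\label{sharp}
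For every $a\geq4$,
$$n\,\PP_a(G_n\neq\varnothing)\ \xrightarrow[n\to\infty]{}\ \frac{5(e^2-1)}{4}\,(a-2).$$
\end{theorem}

\begin{proof}
Equation \eqref{rec} reads $r_{n+1}=Qr_n-d_n$, where
$$d_n(x)=\frac1{x(x+3)}\sum_{y=2}^{x-2}y(x-y)\,r_n(y)\,r_n(x-y)\ \in\ [0,xt_n^2].$$
Let $s_n=\sum_x\mu(x)r_n(x)$. Since $\mu$ is invariant and has finite mean, and since $t_n\leq84/n$,
$$s_n-s_{n+1}=\sum_x\mu(x)d_n(x)=O(n^{-2}).$$
Fix $x\geq2$ and $k\geq1$. The measures $Q^j(x,\cdot)$ have finite support, so $k$ iterations give $r_n(x)=Q^kr_{n-k}(x)+O(n^{-2})$. Likewise $s_n=s_{n-k}+O(n^{-2})$. Consequently
$$\limsup_{n\to\infty}\ n\,|r_n(x)-s_n|\ \leq\ 84\sum_y|Q^k(x,y)-\mu(y)|.$$
Letting $k\to\infty$ and using \eqref{ergodic}, we get $r_n(x)=s_n+o(1/n)$ for each $x$. For $x=2$, the lower bound in \eqref{bounds} then shows that $\liminf ns_n\geq1/2$. It follows that $r_n(x)/s_n\to1$ for each $x$, that $s_{n+1}/s_n\to1$, and that $t_n/s_n$ is bounded. By dominated convergence,
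$$\frac1{s_{n+1}}-\frac1{s_n}=\sum_x\mu(x)\frac{d_n(x)}{s_ns_{n+1}}\ \xrightarrow[n\to\infty]{}\ \frac S\gamma,\qquad\mbox{where }S=\sum_{x\geq3}\frac{g(x)}{x+3}\sum_{y=2}^{x-2}y(x-y).$$

It remains to compute $S$. For $x\geq3$ the inner sum is $(x-1)(x-3)(x+4)/6$. The polynomial $R(x)=x^4-7x^2+18x$ satisfies
$$(x+3)R(x)-2R(x+1)=(x-1)^2(x-3)(x+2)(x+4),$$
so the term of index $x$ in $S$ equals $T(x)-T(x+1)$, with $T(x)=\frac{2^{x-1}R(x)}{6\,(x+2)!}$. Thus $S=T(3)=2/5$. By Ces\`aro's lemma $ns_n\to5\gamma/2$, and so $np_n(x)\to5\gamma x/2$. Taking $x=a-2$ finishes the proof.
\end{proof}

\begin{rek}
For $a=4$ the limit is $5(e^2-1)/2$. This agrees with the general formula $2b_{x_0}/\eta^2$ of \cite[Theorem 2(iii)]{dR}, whose parameters are here $b_{x_0}=2/\gamma$ and $\eta^2=2S/\gamma^2$. The value $5(e^2-1)^2/8$ displayed in Theorem 3 of the arXiv version of \cite{dR} equals $2/\eta^2$, so the factor $b_{x_0}$ appears to have been omitted there.
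\end{rek}

\end{document}
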